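\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\AC}{\mathcal{AC}}
\newcommand{\G}{\mathcal G}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ac}{ac}

\begin{document}

\title[Acquaintance time of percolated random geometric graphs]{The acquaintance time of percolated random geometric graphs down to the connectivity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random geometric graphs, acquaintance time, packet routing}
\subjclass{05C80, 05C57, 68R10}

\begin{abstract}
Let $\G(n,r,p)$ be the percolated random geometric graph on the unit square. M\"uller and Pra{\l}at proved that its acquaintance time has order $r^{-2}p^{-1}\ln n$ when $pnr^2\ge n^{1/2+\eps}$ and $p<1-\eps$, and asked what happens for sparser graphs. We show that their formula does not persist. For every fixed $p\in(0,1)$ and every $r$ above the connectivity threshold, the order is $r^{-2}\ln(2+nr^4)$ with high probability; we also find the order for all such $r$ when $p\to1$. For arbitrary $p=p(n)$ we prove the upper bound $O(r^{-2}p^{-1}\ln(2+pnr^4))$ whenever the graph is connected. For $p<1-\eps$ this bound is tight if $pnr^4=O(1)$, if $nr^4\ge p^{-9}$, and in the range treated previously.
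\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper concerns a process on graphs due to Benjamini, Shinkar and Tsur~\cite{BST}. Each vertex of a finite connected graph $G=(V,E)$ carries one \emph{agent}. A \emph{round} consists of picking a matching and letting the two agents on each of its edges trade places. Two agents are \emph{acquainted}, or have \emph{met}, once they have stood on adjacent vertices. The \emph{acquaintance time} $\AC(G)$ is the least number of rounds in which every two agents can be made to meet. Only $|E|$ pairs are adjacent at any one moment, so
\begin{equation}\label{eq:trivial}
\AC(G)+1\ge \binom{|V|}{2}\Big/|E|.
\end{equation}

Angel and Shinkar~\cite{AS} showed that $\AC(G)=O(|V|^{3/2})$ for every connected graph. For the binomial random graph $\G(n,p)$, Kinnersley, Mitsche and Pra{\l}at~\cite{KMP} obtained the upper bound $O(p^{-1}\ln n)$ above the Hamiltonicity threshold, and a lower bound of the same order for $n^{-1/2+\eps}\le p\le1-\eps$. Dudek and Pra{\l}at~\cite{DP} extended the upper bound to the connectivity threshold. These results hold \emph{with high probability} (w.h.p.), that is, with probability tending to one as $n\to\infty$.

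\bigskip

The \emph{percolated random geometric graph} $\G(n,r,p)$ has as its vertices $n$ independent uniform points of $[0,1]^2$. Each pair at distance at most $r$ forms an edge with probability $p$, independently. We allow $0<r\le\sqrt2$ and $0<p<1$ to depend on $n$. By results of Penrose~\cite{Penrose}, this graph is w.h.p.\ disconnected if $pnr^2\le\frac14\ln n$, and it is w.h.p.\ connected if $p$ is bounded away from zero and $\pi pnr^2-\ln n\to\infty$.

Its acquaintance time was studied by M\"uller and Pra{\l}at~\cite{MP}. In the unpercolated case $p=1$ they found the order $r^{-2}$ throughout the connected regime. For $p<1-\eps$ they proved the upper bound $O(r^{-2}p^{-1}\ln n)$ when $pnr^2\ge K\ln n$, with $K$ a large constant, and showed that it is tight when $pnr^2\ge n^{1/2+\eps}$. They posed the sparser range as an open problem.

We solve this problem whenever $p$ is bounded away from zero. Put
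\[
\rho:=\ln\frac1{1-p},\qquad F(x):=r^{-2}\left(1+\frac{\ln(2+x)}{\rho}\right).
\]
Since $1/\rho\le 1/p\le1+1/\rho$, we have $F(x)=\Theta(r^{-2}p^{-1})$ for bounded $x$. If $p<1-\eps$, then $F(x)=\Theta(r^{-2}p^{-1}\ln(2+x))$ for all $x\ge0$.

\begin{theorem}\label{thm:fixed}
Let $\eps>0$. If $p\ge\eps$ and $\pi pnr^2-\ln n\to\infty$, then w.h.p.
\[
\AC(\G(n,r,p))+1=\Theta\big(F(nr^4)\big).
\]
In particular, if also $p\le1-\eps$, then $\AC(\G(n,r,p))=\Theta\big(r^{-2}\ln(2+nr^4)\big)$ w.h.p.
\end{theorem}

Thus deleting half of the edges at random changes the order of the acquaintance time only once $r\gg n^{-1/4}$. The term $+1$ matters only when the graph is complete. For $p=1-n^{-3}$ w.h.p.\ no edge is deleted, and we recover the order $r^{-2}$ from~\cite{MP}. Theorem~\ref{thm:fixed} is an immediate consequence of the next result, which allows every $p$.

\begin{theorem}\label{thm:main}
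Suppose that $pnr^2\ge\frac14\ln n$, and let $z_*:=\max\{p^8,\,p^2/\ln n\}\cdot nr^4$. Then w.h.p.\ $G\in\G(n,r,p)$ either is disconnected or satisfies
\[
\Omega\big(F(z_*)\big)\le\AC(G)+1\le O\big(F(pnr^4)\big).
\]
The implied constants are absolute.
\end{theorem}

\begin{corollary}\label{cor}
Let $\eps>0$ and $p<1-\eps$. W.h.p., if $G\in\G(n,r,p)$ is connected, then
\[
\AC(G)=\begin{cases}
\Theta(r^{-2}p^{-1})&\text{if }pnr^4=O(1),\\
\Theta\big(r^{-2}p^{-1}\ln(2+nr^4)\big)&\text{if }z_*\ge(nr^4)^{\eps}.
\end{cases}
\]
\end{corollary}

In the first case, which includes every $r=O(n^{-1/4})$, the trivial bound~\eqref{eq:trivial} has the right order. The second case includes $nr^4\ge p^{-9}$ and the range $pnr^2\ge n^{1/2+\eps}$ of~\cite{MP}. Taking $r=\sqrt2$ in Theorem~\ref{thm:main} gives $\AC(\G(n,p))=O(p^{-1}\ln(np))$ above the connectivity threshold, which improves on~\cite{KMP,DP} when $np=n^{o(1)}$. When $p\to0$ there is a range between the two cases in which we do not determine the order. There our bounds differ by a factor $O(\ln(1/p))$; see Section~\ref{sec:end}.

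\bigskip

Here is how the logarithm is saved. Give each agent a home vertex. If $y$ travels along a prescribed route near the home of $x$, then $y$ finds $x$ after a time with mean $O(1/p)$, although the worst pair needs much longer. We let $y$ search for as long as \emph{$x$ would need to find $y$} at the home of $y$, and vice versa. One of the two searches must succeed. If all agents living near $x$ use the same route, then a single search by $y$ serves them all. This can be arranged without congestion when the degree $pnr^2$ is at most of order $r^{-2}$, which explains the parameter $pnr^4$.

The lower bound $F(p^2nr^4/\ln n)$ is the exposure argument of~\cite{KMP,MP} with different parameters. Removing the factor $\ln n$ takes a new argument, in which a strategy is compressed by random sampling. We also borrow from those papers the dissection into cells, multi-round exposure, and the use of teams of agents on short paths.

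\section{Preliminaries}

From now on $pnr^2\ge\frac14\ln n$ and $n$ is large. We use the Chernoff bounds in the following form: a sum $Z$ of independent indicators with mean $\mu$ satisfies $\Prob(Z\le\mu/2)\le e^{-\mu/8}$, and $\Prob(Z\ge x)\le2^{-x}$ for $x\ge6\mu$.

Dissect the unit square into $m:=\lceil3/r\rceil^2$ equal square \emph{cells}, and put $N:=n/m$. Then
\[
9r^{-2}\le m\le20r^{-2},\qquad pN\ge\tfrac1{80}\ln n.
\]
W.h.p.\ every cell contains at most $200N$ points, and we assume this throughout. Points in the same cell, or in cells with a common side, are within distance $r$. Call two cells \emph{close} if their row numbers and their column numbers each differ by at most $5$. Points within distance $r$ lie in close cells.

We need three known results about moving agents or packets.

\begin{lemma}[\cite{ACG}]\label{lem:tree}
In a connected graph on $\nu$ vertices, any permutation of the agents can be carried out in at most $3\nu$ rounds.
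\end{lemma}

\begin{lemma}[\cite{KMP}]\label{lem:path}
On a path with $\nu$ vertices there is a sequence of $2\nu$ rounds during which every two agents meet and each agent occupies every vertex at some time.
\end{lemma}

To \emph{sweep} a path is to perform these rounds and then undo them in reverse order.

\begin{theorem}[Leighton, Maggs and Rao~\cite{LMR}]\label{thm:LMR}
There is an absolute constant $Q$ with the following property. In a directed network, let each of a set of packets be given a walk that repeats no arc. Suppose that each walk has length at most $R$ and each arc lies on at most $R$ walks. Then the packets can be sent along their walks in $O(R)$ steps so that at most one packet crosses each arc in each step, and at most $Q$ packets wait at the end of any arc at any time. Packets that have not yet started, or have already finished, are not counted as waiting.
\end{theorem}

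Parallel arcs may be allowed here, as one sees by subdividing them.

For $U\subseteq V(G)$, let $\ac(U)$ be the least number of rounds in $G$ that acquaint all agents starting on $U$ with one another and return every agent of $G$ to its starting vertex.

\begin{lemma}\label{lem:extend}
Let $\alpha>0$ be a constant and $U\subseteq U'$. Suppose that $U'$ is partitioned into sets $P$ that induce connected subgraphs and satisfy $|P|\le R$ and $|P\cap U|\ge\max\{2,\alpha|P|\}$. Then $\ac(U')=O(\ac(U)+R)$.
\end{lemma}

\begin{proof}
Split each $P$ into $\lceil3/\alpha\rceil$ numbered parts, possibly empty, of size at most $\lfloor|P\cap U|/2\rfloor$. For each two numbers in turn, use Lemma~\ref{lem:tree} in all sets $P$ simultaneously to bring the agents of these two parts onto $U$. Acquaint them, and bring them back.
\end{proof}

\section{The proof of the lower bound in Theorem~\ref{thm:main}}

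Fix the points. Let $\Ecal$ be the set of pairs of vertices lying in close cells, so that $|\Ecal|\le C_0nN$ for an absolute constant $C_0$. Additional edges can only help the agents. We may therefore assume that every $e\in\Ecal$ is an edge with probability $p$, independently. Write $\xi_e$ for the indicator of this event. W.h.p.\ there are $O(pnN)$ edges, so~\eqref{eq:trivial} gives
\begin{equation}\label{eq:base}
\AC(G)+1=\Omega(m/p).
\end{equation}

Let $z$ be either $z_1:=p^2nr^4/\ln n$ or $z_2:=p^8nr^4$. We must prove that $\AC(G)+1=\Omega(F(z))$, and by~\eqref{eq:base} we may suppose that $z$ exceeds a large absolute constant. Set
\[
M:=\left\lfloor\frac{\ln z}{4\rho}\right\rfloor,\qquad k:=\left\lfloor\frac{Mm}{8C_0}\right\rfloor,
\]
and note that
\begin{equation}\label{eq:M}
M\le p^{-1}\ln z,\qquad(1-p)^M\ge z^{-1/4}.
\end{equation}
It suffices to show that $\AC(G)\ge k$ w.h.p. Together with~\eqref{eq:base}, this yields $\AC(G)+1=\Omega((M+1)m)=\Omega(F(z))$. We may assume that $k\ge1$, and so $M\ge1$.

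A \emph{schedule} is a sequence of $k$ bijections from agents to vertices, beginning with the initial placement, in which consecutive positions of each agent lie in close cells. A \emph{visit} is a pair $(x,t)$ consisting of an agent and a time. A pair $q=\{x,y\}$ of agents has an \emph{encounter} at time $t$ if it then occupies a member of $\Ecal$. The visits of this encounter are $(x,t)$ and $(y,t)$. As in~\cite{MP}, we single out the pairs with few encounters: $q$ is \emph{important} if it has at most $M$ of them. There are $k|\Ecal|\le Mn^2/8$ encounters in all, so at least $n^2/4$ pairs are important. None of these notions depends on $\xi$. We show that w.h.p.\ no schedule acquaints all its important pairs.

\subsection{The case $z=z_1$}

This is the argument of~\cite{KMP,MP}. Fix a schedule. Take an important pair and expose the variables $\xi_e$ at its encounters until an edge is found. Discard the at most $k$ pairs of agents that have an encounter on this edge, and repeat with an important pair not yet discarded. Whatever has happened before, each trial finds no edge with probability at least $(1-p)^M$. To acquaint all important pairs, at least $n^2/(4k)$ trials must find one. There are at most $n^{nk}$ schedules, so the probability that some schedule succeeds is at most
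\[
\exp\left(nk\ln n-z^{-1/4}\frac{n^2}{4k}\right).
\]
By~\eqref{eq:M} we have $k^2\ln n=O(nz^{-1}\ln^2z)$. As $z$ is large, the probability is at most $n^{-nk}=o(1)$.

\subsection{Definitions and lemmas needed for the case $z=z_2$}

If $p^2nr^4\ge\ln^2n$, then $z_1\ge\sqrt{z_2}$ and the previous case suffices. Otherwise $z_2\ge1$ implies $p^{-6}\le\ln^2n$ and $1\le nr^4\le\ln^3n$. We may thus assume that
\[
k=\Theta(Mm)=n^{1/2+o(1)}.
\]

The union bound above spent $\ln n$ on each visit. We shall instead specify only a random sample of the visits, and sample those that are expensive to describe at a lower rate.

The \emph{itinerary} of a schedule lists the cell of every visit. It can be written with $O(nk)$ bits, and it determines when each pair of agents has an encounter. A \emph{crowd} is the set of agents that are, at a given time, in the cells close to a given cell. The itinerary determines the $mk$ crowds, and each has $O(N)$ members.

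For each vertex $v$, let $U(v)$ be the set of the at most $k$ agents that ever visit $v$. Choose crowds $S_1(v),S_2(v),\dots$ greedily, each containing as many as possible of the members of $U(v)$ not in the earlier ones. Write $S_{\le L}(v)$ for the union of the first $L$. The greedy choice ensures that
\begin{equation}\label{eq:greedy}
|(S\cap U(v))\setminus S_{\le L}(v)|\le k/L\qquad\text{for every crowd }S.
\end{equation}
For a positive integer $L$, a visit of an agent $y$ to a vertex $v$ is \emph{$L$-cheap} if
\begin{enumerate}
\item[(a)] $y$ visits $v$ at least $k/L$ times, or
\item[(b)] $y$ visits the cell of $v$ at most $L$ times and $y\in S_{\le L}(v)$.
\end{enumerate}
An $L$-cheap visit stays cheap when $L$ increases, and all visits are $k$-cheap.

\begin{lemma}\label{lem:code}
Let $L\ge2+N/k$, and sample each visit with probability $\theta$. Given the itinerary and the set of sampled $L$-cheap visits, the vertices of these visits can be specified by a prefix-free code of expected length $O(\theta nk\ln L+n\sqrt k\ln n)$.
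\end{lemma}

\begin{proof}
If $L\ge\sqrt k$, write each vertex in full, using $O(\ln n)=O(\ln L)$ bits. Otherwise, first list for each $v$ the at most $L$ agents satisfying (a) and the names of the crowds $S_1(v),\dots,S_L(v)$. This takes $O(nL\ln n)$ bits. Spend one bit on each visit to be specified, to name a condition that it satisfies.

An agent satisfies (a) at no more than $L$ vertices, so a visit of type (a) needs $O(\ln L)$ further bits. For a visit of type (b) by $y$ to a cell $c$, give the position of its vertex in the list
\[
\Lambda(y,c):=\{v\in c:y\in S_{\le L}(v)\}.
\]
These lists have total size $O(nNL)$, and each serves at most $L$ visits of type (b). By concavity of the logarithm, specifying all visits of type (b) would take $O(nk\ln(2+NL^2/k))=O(nk\ln L)$ bits. Each is sampled with probability $\theta$.
\end{proof}

Call encounters of pairs $q$ and $q'$ \emph{entangled} if they take place on the same member of $\Ecal$, and some visit belongs both to an encounter of $q$ and to an encounter of $q'$. We allow $q=q'$. The next lemma will control the variance caused by sampling.

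\begin{lemma}\label{lem:entangled}
Consider those encounters of important pairs that have a visit which is not $L$-cheap. The number of ordered entangled pairs of such encounters is $O(M^2nNk^2/\sqrt L)$.
\end{lemma}

\begin{proof}
Let the first encounter belong to $\{x,y\}$ and the second to $\{x,y'\}$, where $x$ is the agent of the common visit. Let $x$ stand on $u$ and $y'$ on $v$ in the second encounter. There are $O(nNk)$ choices for the first encounter together with $x,u,v$. Given these, the second encounter is determined by its time.

If $x$ visits $u$ fewer than $k/\sqrt L$ times, there are at most $k/\sqrt L$ choices for this time. Suppose then that $x$ visits $u$ at least $k/\sqrt L$ times. In the second encounter the visit of $x$ is $L$-cheap, so that of $y'$ is not. In particular (b) fails for it, in one of two ways.

First, we may have $y'\notin S_{\le L}(v)$. The common visit occurs at one of the at most $M$ encounters of $\{x,y\}$, and $y'$ belongs to the crowd around the cell of $x$ at that time. By~\eqref{eq:greedy} there are at most $Mk/L$ choices for $y'$. As $\{x,y'\}$ is important, there are then at most $M$ choices for the second encounter.

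Second, $y'$ may visit the cell $c$ of $v$ more than $L$ times. Here we count starting from the second encounter. For each $c$ there are $O(Nk/L)$ such agents $y'$, and there are $O(N\sqrt L)$ agents $x$ that visit some vertex in a cell close to $c$ at least $k/\sqrt L$ times. This gives $O(MmN^2k/\sqrt L)$ second encounters. Each shares its member of $\Ecal$ with at most $k$ first encounters. Since $mN=n$, all three counts are within the stated bound.
\end{proof}

\subsection{The proof in the case $z=z_2$}

Put
\[
H:=\lceil10M+\log_2(2+N/k)\rceil,\qquad L_i:=2^{2^iH},\qquad\theta_i:=4^{-i}.
\]
The \emph{scale} of a visit is the least $i\ge0$ for which it is $L_{i+1}$-cheap. There are $O(\ln\ln n)$ possible scales. The scale of an encounter is the larger of the scales of its two visits. Order the encounters of each important pair $q$ by increasing scale, breaking ties by time, and let $e_1(q),e_2(q),\ldots\in\Ecal$ be the vertex pairs on which they take place.

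For $1\le j\le M$, let $\mathcal Q_j$ be the set of important pairs $q$ for which $e_j(q)$ exists and does not belong to $P_j(q):=\{e_1(q),\dots,e_{j-1}(q)\}$. For $q\in\mathcal Q_j$ define
\[
Y_j(q):=(\xi_{e_j(q)}-p)\prod_{e\in P_j(q)}(1-\xi_e).
\]
Let $A_j$ count the important pairs that find no edge in their first $j$ encounters (in all their encounters, if they have fewer). Then $A_0\ge n^2/4$ and
\[
A_j\ge(1-p)A_{j-1}-\sum_{q\in\mathcal Q_j}Y_j(q).
\]
A successful schedule has $A_M=0$. For some $j$ it therefore satisfies
\begin{equation}\label{eq:bias}
\sum_{q\in\mathcal Q_j}Y_j(q)\ge\frac{(1-p)^Mn^2}{4M}.
\end{equation}
We now bound the left-hand side for all schedules and all $j$ at once.

\medskip\noindent\emph{Sampling.}
Given a schedule and $j$, form for each scale $i$ a random set $\Sigma_i$ that contains each visit, of whatever scale, with probability $\theta_i$. All choices are independent. Let $q\in\mathcal Q_j$, let its $j$th encounter have scale $i$, and let $\nu\le2M$ be the number of visits in all its encounters. Set $W_q:=\theta_i^{-\nu}$ if these visits all lie in $\Sigma_i$, and $W_q:=0$ otherwise. Thus $\E W_q=1$.

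The \emph{record} $\omega$ is a binary string that lists $j$, the itinerary, and the following for each $i$:
\begin{itemize}
\item the set $\Sigma_i$;
\item for each visit in $\Sigma_i$, whether its scale is less than, equal to, or greater than $i$;
\item the vertices of the visits in $\Sigma_i$ of scale at most $i$, coded by Lemma~\ref{lem:code} with $L=L_{i+1}$.
\end{itemize}
We specify $\Sigma_i$ by its size and its index among the sets of that size, which takes $O((i+1)\theta_ink+\ln n)$ bits on average. The possible records form a prefix-free set that does not depend on $\xi$. In particular $\sum_\omega2^{-|\omega|}\le1$. For every schedule and $j$,
\begin{equation}\label{eq:length}
\E|\omega|=O\Big(nk+\sum_{i\ge0}\theta_ink\ln L_{i+1}\Big)=O(nkH).
\end{equation}

The record determines the pairs $q\in\mathcal Q_j$ with $W_q>0$, together with their $W_q$, $e_j(q)$ and $P_j(q)$. Indeed, if all visits in the encounters of an important pair lie in $\Sigma_i$, then the record shows which of these encounters have scale less than $i$ and which have scale $i$. It thus shows whether the $j$th has scale $i$. If so, it identifies this encounter and the set of earlier ones, and it contains their vertices.

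Hence the following quantity is a function of the record:
\[
B(\omega):=36M^2\sum_{e\in\Ecal}\Big(\sum_{q\in\mathcal Q_j:\,e_j(q)=e}W_q\Big)^2.
\]
Expanding the squares gives at most $|\Ecal|k^2$ terms $W_qW_{q'}$. Such a term has mean $1$ unless the two $j$th encounters are entangled and have the same scale $i\ge1$. In that case its mean is at most $\theta_i^{-2M}=2^{4Mi}$. An encounter of scale $i\ge1$ has a visit that is not $L_i$-cheap, and $\sqrt{L_i}\ge2^{10Mi}$. So Lemma~\ref{lem:entangled} gives
\begin{equation}\label{eq:variance}
\E B=O\Big(M^2nNk^2\Big(1+\sum_{i\ge1}M^22^{-6Mi}\Big)\Big)=O(M^2nNk^2).
\end{equation}

\medskip\noindent\emph{Decoupling.}
Let $\Rcal\subseteq\Ecal$ contain each pair with probability $1/(M+1)$, independently of everything else. Let $Z_q$ be the indicator of the event that $e_j(q)\in\Rcal$ and $P_j(q)\cap\Rcal=\emptyset$, divided by the probability of this event. Then $\E Z_q=1$ and $Z_q\le6M$. Put
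\[
T(\omega,\Rcal,\xi):=\sum_{q\in\mathcal Q_j}W_qZ_qY_j(q).
\]
Once $\omega$, $\Rcal$ and $(\xi_e)_{e\notin\Rcal}$ are fixed, $T$ has the form $\sum_{e\in\Rcal}b_e(\xi_e-p)$ with constants $b_e$ satisfying $\sum b_e^2\le B(\omega)$. By Hoeffding's lemma, $\E_\xi e^{\gamma T}\le e^{\gamma^2B(\omega)}$ for every $\gamma>0$. Take $\gamma:=\sqrt{H/(M^2Nk)}$. The random variable
\[
\Psi(\xi):=\E_{\Rcal}\sum_\omega2^{-|\omega|}\exp\big(\gamma T(\omega,\Rcal,\xi)-\gamma^2B(\omega)\big),
\]
where the sum is over all possible records, has mean at most $1$. Hence $\Psi(\xi)\le n$ w.h.p.

Fix such a $\xi$, and take any schedule and any $j$. Its random record always contributes one term of the sum defining $\Psi$, so
\[
\E_{\omega,\Rcal}\Big[2^{-|\omega|}\exp(\gamma T-\gamma^2B)\Big]\le n.
\]
Jensen's inequality, \eqref{eq:length} and~\eqref{eq:variance} now give
\[
\sum_{q\in\mathcal Q_j}Y_j(q)=\E_{\omega,\Rcal}T\le\gamma\,\E B+\frac{\E|\omega|+\ln n}{\gamma}=O\big(Mn\sqrt{HNk^3}\big).
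\]
If~\eqref{eq:bias} held, then squaring and using $k=O(Mm)$ and $mN=n$ would give
\[
(1-p)^{2M}=O\left(\frac{M^7Hm^2}{n}\right)=O\left(\frac{M^7H}{nr^4}\right).
\]
Now $N/k=O(nr^4)$ and $\ln(nr^4)=\ln z+8\ln(1/p)$. So $H$, like $M$, is $O(p^{-1}\ln z)$. By~\eqref{eq:M} we would obtain $z^{-1/2}=O(z^{-1}\ln^8z)$, which is false for large $z$. This completes the proof of the lower bound.

\section{The proof of the upper bound in Theorem~\ref{thm:main}}

Let $K$ be a sufficiently large integer, chosen as an absolute constant, and put
\[
w:=\lceil4/p\rceil,\qquad s:=Kw,\qquad D:=\left\lfloor\frac{N}{40s}\right\rfloor,\qquad\beta:=\frac{\rho s}3,\qquad a:=1+\frac{\ln(2+D/m)}{\beta}.
\]
Then $D=\Theta(pN)\to\infty$, $Ds\ge N/80$ and $\beta\ge K$. Since $D/m\le pnr^4$, we have $msa=O(F(pnr^4))$. Our aim is thus a strategy with $O(msa)$ rounds.

Given the points, write $G=G_1\cup G_2\cup G_3$, where the $G_i$ are independent and each omits a pair at distance at most $r$ with probability $e^{-\rho/3}$. We first build a transport network from $G_1$ and $G_2$. We then use $G_3$ to acquaint a positive proportion of the agents, and finally we extend this to all agents.

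\subsection{Stations, nodes and lanes}

\begin{lemma}\label{lem:cells}
W.h.p.\ there is a family $\Ccal$ of at least $m/2$ cells, connected through common sides, such that each cell of $\Ccal$ contains at least $N/2$ points and the other cells contain at most $m$ points altogether.
\end{lemma}

\begin{proof}
Call a cell deficient if it has fewer than $N/2$ points. If $N\ge10\ln n$, then w.h.p.\ no cell is deficient. Otherwise, cut the grid along horizontal and vertical lines into rectangles with between $\ln n$ and $3\ln n$ cells on each side. Any given $b:=1280$ cells are all deficient with probability at most $e^{-bN/8}\le n^{-2}$. So w.h.p.\ every rectangle has fewer than $b$ deficient cells.

In each rectangle, put into $\Ccal$ all rows and columns with no deficient cell. Their union is connected and misses at most $b^2$ cells of the rectangle. Two neighbouring rectangles have such a row or column in the same position, so $\Ccal$ is connected. It misses $O(m/\ln^2n)$ cells, each with $O(\ln n)$ points.
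\end{proof}

Walk around a spanning tree of $\Ccal$. This gives a sequence of between $m/2$ and $2m$ cells in which consecutive cells share a side and every cell of $\Ccal$ occurs between one and four times. To each term assign $\lfloor N/8\rfloor$ points of its cell, using no point twice. We call these sets \emph{stations}.

W.h.p., in every station any two disjoint sets of $\lfloor N/32\rfloor$ points are joined by an edge of $G_1$: the failure probability for one station is at most $3^{N/8}e^{-\Omega(pN^2)}=n^{-\omega(1)}$. Each station then contains a path on $2Ds\le N/20$ vertices, by the depth-first search argument of~\cite{BKS}. (At some moment of the search, the finished and the unvisited vertices are equally numerous. No edge joins these two sets, and the remaining vertices form a path.)

Cut this path into $2D$ subpaths of $s$ vertices, called \emph{nodes}. The first $D$ nodes, in their order along the path, form the \emph{street} of the station. The other $D$ are its \emph{houses}. The first $w$ vertices of each house are called \emph{homes}. The \emph{core} is the union of all nodes.

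Two nodes are \emph{linked} if an edge of $G_1\cup G_2$ joins them. Fix a node, and a station that is equal or consecutive to its own. Using $G_2$, the probability that the node is not linked to $D/10$ or more other nodes of that station is at most
\[
4^De^{-\beta sD/10}\le e^{N-KN/800}\le n^{-2}.
\]
So w.h.p.\ this never happens. By Hall's theorem, the links between any two consecutive stations then contain a perfect matching of their street nodes and one of their houses. Fix such matchings. They form $2D$ disjoint paths of nodes, called \emph{lanes}, each with one node in every station. Number the lanes made of street nodes $1,\dots,D$. From now on $G_1$, $G_2$ and this structure are fixed.

By Lemma~\ref{lem:tree}, two linked nodes can exchange their contents in $O(s)$ rounds. Whenever we move the contents of a node as a whole, we preserve the order of the agents along it.

\begin{lemma}\label{lem:nodes}
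Any permutation of the contents of the nodes in $\ell$ consecutive stations can be carried out in $O(\ell s)$ rounds, using only these nodes.
\end{lemma}

\begin{proof}
Let $\ell=1$. A permutation is a product of two involutions, and each involution splits into $O(1)$ batches of at most $D/5$ disjoint transpositions. Any two nodes are linked to at least $2D-2-D/5$ common nodes. So each transposition in a batch can be given its own intermediate node, not otherwise involved in the batch, and be performed by three exchanges.

For general $\ell$ we use the three-stage routing for product graphs (see~\cite{ACG}). For each node, draw an edge from its station to the station of its destination. This gives a $2D$-regular bipartite multigraph, which splits into $2D$ perfect matchings. Assign one lane to each matching. Within each station, move the contents of every node to its assigned lane. Next, route along all lanes simultaneously, applying Lemma~\ref{lem:tree} to paths of $\ell$ nodes. Finally, permute within each station again.
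\end{proof}

The \emph{network} of a set of consecutive stations is the graph on their street nodes in which two nodes are adjacent if they are consecutive on a street or on a lane. It is a union of four matchings.

\begin{lemma}\label{lem:walks}
Let $R\ge1$. Suppose that at most $w$ agents in each node of such a network are given closed walks starting at that node, each using every edge at most once in each direction. Suppose that each walk has length at most $R$ and each edge lies on at most $Rw$ walks. Then in $O(Rs)$ rounds, using only the nodes of the network, each of these agents can be made to occupy every vertex of every node on its walk.
\end{lemma}

\begin{proof}
Replace every edge by $w$ parallel arcs in each direction, and share the walks evenly among them. Regard the given agents as packets and apply Theorem~\ref{thm:LMR}. A node holds at most $w+4wQ$ packets at any time, and at most $4w$ arrive in one step. As $K\ge4Q+5$, its $s$ vertices have room for all of them.

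To simulate a step, treat the four matchings in turn. For each edge of a matching, use Lemma~\ref{lem:tree} on its two nodes so that the packets due to cross it change sides and the other packets do not. The remaining agents fill the vacant vertices. Sweep every node at the start and after each step. Each step takes $O(s)$ rounds.
\end{proof}

\subsection{Acquainting a positive proportion of the agents}

Let $2^h$ be the largest power of two not exceeding the number of stations, so that $2^h=\Theta(m)$. In this subsection we use only the first $2^h$ stations, and we identify each home with the agent that starts on it. Put
\[
t:=\left\lceil\frac{600K\ln D}{\beta}\right\rceil<\frac D2.
\]
Note that $t=O(a+\ln m)$. We begin with pairs of agents from the same station.

\begin{lemma}\label{lem:local}
W.h.p.\ there are a set $X$ containing all but a proportion $o(1)$ of the homes, and a strategy with $O(st)$ rounds that acquaints every two members of $X$ from the same station.
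\end{lemma}

\begin{proof}
We work in all stations simultaneously. First sweep every house, which deals with pairs from the same house. Index the houses of a station by $\mathbb Z_D$. In phase $u=0,\dots,t-1$, use Lemma~\ref{lem:nodes} to put the original contents of each house $b$ into house $b+u$. Then toss a fair coin for each house, and sweep those that show heads.

Fix a home $x$ in house $b$, and another house $b'$. In phase $u$, the agent $x$ meets all $w$ agents from the homes of $b'$ if either of the following happens:
\begin{itemize}
\item house $b'+u$ is swept, house $b+u$ is not, and the current vertex of $x$ has a $G_3$-neighbour in house $b'+u$;
\item the current vertex of $x$ is adjacent in $G_3$ to all homes of house $b'+u$.
\end{itemize}
The first event has probability $(1-e^{-\beta})/4\ge1/8$. So the probability that neither happens is at most
\[
\min\{7/8,\,we^{-\rho/3}\}\le e^{-\beta/(300K)}.
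\]
For this inequality, note that $\beta\le35K$ if $\rho\le20$, while $w=5$ and $\beta=5K\rho/3$ if $\rho>20$.

As $t<D/2$, the pairs $\{b+u,b'+u\}$ are distinct, so the phases are independent. They all fail with probability at most $D^{-2}$. Thus $x$ meets all other homes of its station with probability at least $1-1/D$, and Markov's inequality finishes the proof.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:meet}
W.h.p.\ there is a set $U$ containing at least three quarters of the homes such that $\ac(U)=O(msa)$.
\end{lemma}

\begin{proof}
In each station, the \emph{detour} of lane $j\in\{1,\dots,D\}$ is the sequence of $t$ consecutive street nodes that starts on lane $j$ and heads towards the farther end of the street. For a home $x$, consider the detour of lane $j$ in the station of $x$. Let $\tau(x,j)\in\{1,\dots,t\}$ be the position on it of the first node containing a $G_3$-neighbour of $x$. If there is no such node, set $\tau(x,j):=t$ and call $x$ \emph{exceptional}. For integers $u\ge0$ we have
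\[
\Prob(\tau(x,j)>u)\le e^{-\beta u},\qquad\Prob(x\text{ is exceptional})\le De^{-\beta t}\le1/D.
\]
The families $(\tau(x,j))_j$ are independent for different homes $x$.

\medskip\noindent\emph{Levels and search lengths.}
At \emph{level} $i\in\{1,\dots,h\}$, divide the stations into \emph{blocks} of $\ell_i:=2^{h-i}$ consecutive stations. Pair the first block with the second, the third with the fourth, and so on; paired blocks are \emph{siblings}. Any two different stations lie in sibling blocks at some level.

In each block, list the $\ell_iD$ houses station by station, and cut the list into $D$ runs of $\ell_i$ houses. Write $j_i(x):=j$ if the home $x$ lies in the $j$th run. This is the lane that $x$ will use. The set $J_i(c)$ of lanes used by the homes of a station $c$ has size at most $2+D/\ell_i$. For a home $y$ and a station $c$ in the sibling of its block, define
\[
\tau_i(y,c):=\max_{j\in J_i(c)}\tau(y,j).
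\]
Then
\begin{equation}\label{eq:tail}
\Prob(\tau_i(y,c)>u)\le f_i(u):=\min\{1,(2+D/\ell_i)e^{-\beta u}\},
\end{equation}
and
\[
\sum_{u\ge0}f_i(u)\le a_i:=3+\frac{\ln(2+D/\ell_i)}\beta=O(ia).
\]
Let $U$ consist of the non-exceptional homes $y$ in the set $X$ of Lemma~\ref{lem:local} for which
\begin{equation}\label{eq:dilation}
\sum_c\tau_i(y,c)\le20i^2\ell_ia_i\qquad\text{for all }i,
\end{equation}
where $c$ runs over the sibling block. By Markov's inequality, \eqref{eq:dilation} fails with probability at most $\sum_i1/(20i^2)<1/12$, independently for different $y$. So w.h.p.\ $U$ contains at least three quarters of the homes.

\medskip\noindent\emph{The strategy.}
Perform the strategy of Lemma~\ref{lem:local} and undo it. Then treat the levels in turn. At level $i$, do the following for all pairs $I,I'$ of siblings simultaneously.

By Lemma~\ref{lem:nodes}, exchange the contents of the houses of $I'$ with those of the street nodes of $I$, sending the $j$th run to lane $j$. Give each $y\in U$ from $I'$ the following closed walk in the network of $I$. It traverses every edge of its lane in $I$ once in each direction. Once in each station $c$, it goes out along the detour as far as position $\tau_i(y,c)$ and comes back. Carry out these walks by Lemma~\ref{lem:walks}; meanwhile the agents in the houses of $I$ stand still. Undo all these moves, and repeat with the roles of $I$ and $I'$ interchanged.

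To see that this works, let $x,y\in U$ come from stations $c\in I$ and $c'\in I'$ respectively. By symmetry we may assume that $\tau_i(y,c)\ge\tau_i(x,c')$. Since $j_i(y)\in J_i(c')$, we have
\[
\tau_i(y,c)\ge\tau_i(x,c')\ge\tau(x,j_i(y)).
\]
So the walk of $y$ reaches a node containing a neighbour of the home of $x$. The agent $y$ occupies every vertex of this node while $x$ is at home, and the two meet.

\medskip\noindent\emph{The number of rounds.}
By~\eqref{eq:dilation}, the walks at level $i$ have length $O(i^2\ell_ia_i)$. Each lane is used by at most $\ell_iw$ walks.

Consider an edge of the street of a station $c$. For each $1\le u<t$, it is the $u$th edge of at most two detours. An agent $y$ on the lane of such a detour uses the edge only if $\tau_i(y,c)>u$. Count all homes $y$ with this property, whether or not they belong to $U$. The count is a sum of independent indicators. It never exceeds $2\ell_iwt$, and by~\eqref{eq:tail} its mean is at most $2\ell_iwa_i$. By the Chernoff bound, w.h.p.\ it is at most $12\ell_iwa_i+3\ln n$ for all $O(n\ln n)$ choices of edge and level.

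Hence, by Lemmas~\ref{lem:nodes} and~\ref{lem:walks}, level $i$ takes
\[
O\big(si^2\ell_ia_i+\min\{s\ell_it,\ln n\}\big)
\]
rounds. Summing over $i$, and adding the $O(st)=O(msa)$ rounds of Lemma~\ref{lem:local}, we obtain
\[
\ac(U)=O\big(msa+\min\{mst,\ln^2n\}\big).
\]
If $D\ge m^2$, then $\ln D\le2\ln(D/m)$ and so $t=O(a)$. If $D<m^2$, then $n=O(mDs)=O(m^3s)$ and so $ms=\Omega(n^{1/3})$. In both cases $\ac(U)=O(msa)$.
\end{proof}

\subsection{Acquainting all agents}

Call a house \emph{good} if at least $w/2\ge2$ of its homes lie in $U$. At least half of the houses in the first $2^h$ stations are good, so at least one eighth of all nodes are good houses. Let $U'$ be their union. By Lemma~\ref{lem:extend}, $\ac(U')=O(msa)$.

Split the nodes into $20$ classes of almost equal size. By Lemma~\ref{lem:nodes}, the contents of any two classes can be moved into good houses, and later back, in $O(ms)$ rounds. Hence the core $U''$ satisfies $\ac(U'')=O(msa)$. One more application of Lemma~\ref{lem:extend}, with the partition given by the next lemma, yields $\AC(G)=O(msa)$ and completes the proof of Theorem~\ref{thm:main}.

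\begin{lemma}
W.h.p., if $G$ is connected, then its vertices can be partitioned into sets of size $O(ms)$ that induce connected subgraphs and contain at least $ms$ core vertices each.
\end{lemma}

\begin{proof}
The core has at least $ms$ vertices. The paths in the stations, with one edge between each two consecutive stations, form a spanning tree of the core with maximum degree at most four. Root this tree and repeatedly cut off a minimal rooted subtree with at least $ms$ vertices. Add any remainder to an adjacent piece. This partitions the core into connected pieces with between $ms$ and $5ms$ vertices.

Now take the non-core vertices in the cells of $\Ccal$ one at a time. If possible, attach each by an edge of $G_3$ to a core vertex of its cell that has fewer than $16000$ vertices attached so far. The cell has at most $200N$ points, of which at least $2Ds\ge N/40$ are in the core. So at least $N/80$ core vertices are always available, and each attempt fails with conditional probability at most $e^{-pN/240}$. As $pN\to\infty$, the expected number of failures is at most
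\[
ne^{-pN/240}=\frac mp\cdot pNe^{-pN/240}=o(ms).
\]
Add each attached vertex to the piece of its core vertex. The pieces remain connected and have size $O(ms)$.

By Markov's inequality and Lemma~\ref{lem:cells}, w.h.p.\ at most $2ms$ vertices are left over in total. If $G$ is connected, each component of the graph they induce has an edge to some piece. Add the component to that piece.
\end{proof}

\section{Conclusion and further work}\label{sec:end}

We have found the order of the acquaintance time of $\G(n,r,p)$ throughout the connected regime when $p$ is bounded away from zero, and for all $p$ when $pnr^4=O(1)$ or $z_*\ge(nr^4)^\eps$. In the remaining range $p\to0$ and $nr^4<p^{-9}$, so the bounds of Theorem~\ref{thm:main} differ by a factor $O(\ln(1/p))$. This part of the problem of M\"uller and Pra{\l}at stays open. It contains the case of sparse binomial random graphs, which was left undetermined in~\cite{KMP}.

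\begin{problem}
Is the upper bound of Theorem~\ref{thm:main} always tight? In particular, does $\AC(\G(n,p))$ have order $p^{-1}\ln(np)$ w.h.p.\ when $2\ln n\le np\le\sqrt n$?
\end{problem}

The proof of the bound $F(p^8nr^4)$ uses the fact that an agent moves only a short distance in one round, since this is what makes the itinerary short to describe. Unlike the lower bounds of~\cite{KMP,MP}, it therefore does not apply when the agents may be permuted arbitrarily in each round.

\begin{problem}
For fixed $p$, how many copies of $\G(n,r,p)$ are needed to cover the edges of $K_n$ when $1\ll nr^4\le\ln n$?
\end{problem}

\end{document}
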